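\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{technicallemma1*}{Technical Lemma 1}
\newtheorem*{technicallemma2*}{Technical Lemma 2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\wt}{\mathrm{wt}}

\title{K-stable complete intersections in the Grassmannian $\Gr(2,2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over $\mathbb{C}$.}

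\begin{document}

\begin{abstract}
A general Fano complete intersection in projective space is known to be K-polystable. We consider the same question in the Grassmannian $\Gr(2,2m)$. We prove that a general Fano complete intersection of fewer than $m$ hypersurfaces is K-semistable, and that it is K-stable if one of the degrees is at least three. The bound on the number of hypersurfaces is automatic when none of them is a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A smooth Fano variety carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,Tian}. The first thing to decide about a family of Fano varieties is therefore whether its general member has this property. For families of unbounded dimension this is rarely known, particularly when the Fano index is proportional to the dimension.

Xu and Zhuang posed the problem for complete intersections in projective space \cite[Problem~8]{XZ}. It was solved by Campo, DeVleming and Duarte Guerreiro \cite{CDD}, who also treat certain weighted complete intersections. The next natural ambient spaces are the Grassmannians of lines. Here the smooth threefolds of genus $6$ and $8$ are K-stable \cite{AZ}, and so are general Gushel--Mukai varieties \cite{LiuWang}. On the other hand, the smooth linear sections of $\Gr(2,5)$ of codimension one and two are K-unstable \cite{FujitaUnstable}. So K-semistability does not pass formally from a homogeneous space to its general sections.

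In this paper we take $Y=\Gr(2,2m)$ with $m\geqslant 3$, in its Pl\"ucker embedding. A smooth complete intersection $X\subset Y$ of hypersurfaces of degrees $d_1\geqslant\dots\geqslant d_c\geqslant 1$ has dimension $4m-4-c$. It is Fano if and only if $d_1+\dots+d_c<2m$.

\begin{maintheorem*}
Suppose that $d_1+\dots+d_c<2m$ and $1\leqslant c\leqslant m-1$. Then a general complete intersection $X\subset\Gr(2,2m)$ of multidegree $(d_1,\dots,d_c)$ is K-semistable. If $d_1\geqslant 3$, then it is K-stable.
\end{maintheorem*}

If $d_1\geqslant3$ and at most one degree equals $1$, then $2c\leqslant d_1+\dots+d_c$, so the bound on $c$ follows from the Fano condition. A general hyperplane section of $Y$ is the symplectic Grassmannian $\mathrm{IG}(2,2m)$. Hence we obtain:

\begin{corollary}
Let $X$ be a general Fano complete intersection in $\Gr(2,2m)$ or in $\mathrm{IG}(2,2m)$ of hypersurfaces of degree at least two, not all of them quadrics. Then $X$ is K-stable, and admits a K\"ahler--Einstein metric. In particular, this holds for a general hypersurface in $\Gr(2,2m)$ of any degree $3\leqslant d\leqslant 2m-1$.
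\end{corollary}

\begin{remark}
We do not treat $\Gr(2,N)$ for odd $N$, or Grassmannians of higher rank. When $d_1\leqslant 2$, we prove only that the general member is K-semistable.
\end{remark}

The proof uses special linear sections of $Y$. Let $p_{ij}$ be the Pl\"ucker coordinates, and put
$$
z_j=p_{2j-1,2j}\quad\text{for } j=1,\dots,m.
$$
For a linear subspace $\Lambda\subset\C^m$, we call
$$
V_\Lambda=\big\{(z_1,\dots,z_m)\in\Lambda\big\}\subset Y
$$
a \emph{diagonal linear section}. Let $c'$ be the number of degrees $d_i\geqslant 2$, and keep the numerical assumptions of the Main Theorem.

\begin{technicallemma1*}
Let $\Lambda\subset\C^m$ be a general subspace of codimension $c$. Then $V_\Lambda$ is K-polystable, and the group $\Aut^0(V_\Lambda)$ is semisimple.
\end{technicallemma1*}

\begin{technicallemma2*}
Suppose that $c'\geqslant1$, and let $L\in\Q^{c'}$ be sufficiently close to $(d_1-1,\dots,d_{c'}-1)$. Let $\Lambda$ be general of codimension $c$, and let $G_i$ be general forms of degree $d_i$. Then
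$$
\Big(V_\Lambda,\ \sum_{i=1}^{c'}\frac{L_i}{d_i}\dv G_i\Big)
$$
is a K-semistable log Fano pair.
\end{technicallemma2*}

We deduce the Main Theorem by degenerating $X$ to an abelian cover of $V_\Lambda$. The use of branched covers and interpolation of coefficients for such purposes is due to \cite{AGP,Dervan,LiuZhu}; see also \cite{CDD}. Our treatment of Fermat-type equations is related to Fujita's theorem on hyperplane arrangements \cite{FujitaArrangements} and to Kim's work on very symmetric hypersurfaces \cite{Kim}. The step specific to the Grassmannian is Lemma~\ref{lemma:binary}, where a permutation group rules out every possible destabilising centre.

Section~\ref{section:criteria} collects the results that we quote, and proves a lemma which replaces a divisor by the divisors of the terms of its equation. Section~\ref{section:diagonal} studies diagonal linear sections. The Technical Lemmas are proved in Section~\ref{section:technical}, and the Main Theorem in Section~\ref{section:proof}.

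\section{Equivariant K-stability \& a splitting lemma}
\label{section:criteria}

Let $R$ be a normal Gorenstein graded domain of dimension $n+1$, generated in degree one, such that $V=\mathrm{Proj}\,R$ is a klt Fano variety. Let $H$ be the hyperplane class. A \emph{boundary} is a sum $B=\sum\gamma_i\dv g_i$, where $\gamma_i\in\Q_{\geqslant0}$ and the $g_i\in R$ are nonzero forms. Write $-K_V-B\sim_{\Q}\rho H$. We call
$$
a=\frac{\rho}{n+1}
$$
the \emph{slope} of $(V,B)$. A \emph{valuation} will mean a non-negative rational multiple of $\mathrm{ord}_E$, where $E$ is a prime divisor over $V$. As in \cite{BJ}, we put
$$
S(v)=\lim_{\ell\to\infty}\frac{1}{\ell\dim R_\ell}\max_{\mathcal{B}}\sum_{h\in\mathcal{B}}v(h),
$$
where $\mathcal{B}$ runs over the bases of $R_\ell$. The maximum is attained by any basis compatible with the filtration defined by $v$. Set
$$
\beta_B(v)=A_V(v)-v(B)-\rho S(v).
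$$

Let $\lambda$ be a one-parameter group of graded automorphisms of $R$, whose smallest weight on $R_1$ is $w_{\min}$. It defines a valuation $\wt_\lambda$: for $h\in R_\ell$, the number $\wt_\lambda(h)+\ell w_{\min}$ is the smallest weight occurring in $h$.

\begin{theorem}
\label{theorem:known}
Let $(V,B)$ be log Fano, that is, klt with $\rho>0$.
\begin{enumerate}[\upshape(1)]
\item \textup{\cite{FujitaValuative,Li,BX}} The pair is K-semistable (resp.\ K-stable) if and only if $\beta_B\geqslant0$ (resp.\ $\beta_B>0$) on all nontrivial valuations.
\item \textup{\cite[Corollary 4.14]{Zhuang}} Suppose that a reductive group acts on the pair, and that $\beta_B\geqslant0$ (resp.\ $\beta_B>0$) on all nontrivial invariant valuations. Then the pair is K-semistable (resp.\ K-polystable).
\item \textup{\cite{ABHX,BX}} If $V$ is K-polystable, then $\Aut(V)$ is reductive, and $\beta_0$ vanishes exactly on the multiples of the valuations $\wt_\lambda$.
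\item \textup{\cite{BLX,LXZ}} K-semistability and K-stability are open in $\Q$-Gorenstein families of log Fano pairs.
\item \textup{\cite{LiuZhu,Zhuang}} A finite Galois crepant cover of a K-semistable (resp.\ K-polystable) log Fano pair by a log Fano pair is K-semistable (resp.\ K-polystable).
\item \textup{\cite[Proposition 2.11]{LiuZhuang}} Suppose that $(V,B)$ is K-semistable of slope $a\leqslant1$, and let $x$ be a new variable of degree one. Then $\big(\mathrm{Proj}\,R[x],\,B+(1-a)\dv x\big)$ is K-semistable. Its slope is again $a$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{remark:convex}
The number $\beta_B(v)$ is an affine function of $B$. Hence, if $(V,B_0)$ is K-semistable and $(V,B_1)$ is either K-semistable or log canonical with $\rho=0$, then $(V,(1-t)B_0+tB_1)$ is K-semistable for rational $0\leqslant t<1$.
\end{remark}

We will compute log discrepancies on the affine cone. Extend $v$ to the fraction field $F$ of $R$ by setting $v(\sum h_\ell)=\min v(h_\ell)$ for $h_\ell\in R_\ell$. Call a transcendence basis $u_0,\dots,u_n$ of $F$ \emph{adapted} to a nontrivial $v$ if exactly one $u_i$ has nonzero value and the residues of the others are algebraically independent. Every transcendence basis is adapted to the trivial valuation. Let $\omega$ be a homogeneous generator of the canonical module of $R$. For an adapted basis we have
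\begin{equation}
\label{equation:A}
A_V(v)=v\Big(\frac{\omega}{\dlog u_0\wedge\dots\wedge\dlog u_n}\Big),
\qquad
v\Big(u_i\frac{\partial h}{\partial u_i}\Big)\geqslant v(h)\quad\text{for } h\in F,
\end{equation}
because the $\dlog u_i$ form a basis of the logarithmic differentials at the generic point of the divisor. An adapted basis remains adapted in finite extensions of $F$.

Now suppose that $\Gm$ acts on the graded ring $R$. For a valuation $v$, put
$$
v'\Big(\sum_\chi h_\chi\Big)=\min_\chi v(h_\chi),
$$
where the $h_\chi$ are eigenvectors with distinct weights. This is a $\Gm$-invariant valuation which agrees with $v$ on eigenvectors. Let $\theta$ be the derivation of $F$ generating the action.

\begin{lemma}
\label{lemma:hull}
There is $p\geqslant0$ such that $A_V(v)=A_V(v')+p$, and $v(\theta h)\geqslant v(h)-p$ for all $h\in F$.
\end{lemma}

\begin{proof}
We may assume that the action is nontrivial. The valuations $v$ and $v'$ have the same restriction to the invariant field $F_0$, and this restriction is divisorial or trivial. Choose an adapted basis $u_1,\dots,u_n$ of $F_0$, and put $\eta=\dlog u_1\wedge\dots\wedge\dlog u_n$. We can complete it to a basis adapted to $v$ by some $u\in F$. We can also complete it to a basis adapted to $v'$ by an eigenvector $y$ of weight $k\neq0$.

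Since $\theta$ kills $F_0$, we have $\theta=\kappa\, u\,\partial/\partial u$ with $\kappa\in F$. Put $p=-v(\kappa)$. Then \eqref{equation:A} gives $v(\theta h)\geqslant v(h)-p$, and taking $h=y$ shows that $p\geqslant0$. Write
$$
\omega=\varphi\cdot\dlog y\wedge\eta=\frac{k\varphi}{\kappa}\cdot\dlog u\wedge\eta.
$$
As $\omega$ is an eigenvector, so is $\varphi$. Thus $A_V(v')=v'(\varphi)=v(\varphi)$ and $A_V(v)=v(\varphi)+p$.
\end{proof}

\begin{lemma}
\label{lemma:splitting}
Let $M,g\in R_d$ be nonzero eigenvectors of weights $k\neq0$ and $0$, and let $B$ be a boundary defined by eigenvectors. Let $\Gamma$ be a reductive group of graded automorphisms of $R$ which commutes with $\Gm$, preserves $B$, and fixes $M$ and $g$. Suppose that $R=\bigoplus_{e\geqslant0}R(e)$ as a graded $\Gamma$-module, and that:
\begin{enumerate}[\upshape(a)]
\item in each $\Gamma$-isotypic component of $R$, only indices $e$ from one residue class modulo $d$ occur, and the corresponding summands are the distinct weight spaces of $\Gm$;
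\item the average of $e/\ell$ on $R_\ell$ tends to a limit $\bar e>0$.
\end{enumerate}
Let $\gamma=\gamma_1+\gamma_2$ with $\gamma_i\in\Q_{\geqslant0}$. If the pair $(V,B+\gamma_1\dv M+\gamma_2\dv g)$ is K-semistable and
$$
\gamma d\leqslant d-\rho\bar e,
$$
then the pair $(V,B+\gamma\dv(M+g))$ is K-semistable.
\end{lemma}

\begin{proof}
Call the first boundary $B'$ and the second $B''$. They have the same $\rho$. Let $v$ be a nontrivial valuation, and take $v'$ and $p$ as in Lemma~\ref{lemma:hull}. Put $f=M+g$. Since $\theta f=kM$ and $(\theta-k)f=-kg$, both $v(M)$ and $v(g)$ are at least $v(f)-p$. Hence
\begin{equation}
\label{equation:split-A}
A_V(v)-v(B'')\geqslant A_V(v')-v'(B')+(1-\gamma)p.
\end{equation}
Here $\gamma<1$, the pair $(V,B')$ is klt, and $p=A_V(v)>0$ if $v'$ is trivial. So $(V,B'')$ is klt.

Now let $v$ be $\Gamma$-invariant. Its filtration of $R_\ell$ is then the direct sum of filtrations of the isotypic components. In each component, choose a basis compatible both with $v$ and with the increasing filtration by $e$. Let $h$ be a basis element, and let $h_e$ be its nonzero summand of largest index. By (a), $h$ has at most $e/d$ other summands. Each of them can be removed by an operator of the form $\theta-\chi$, where $\chi$ is its weight. Therefore
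$$
v'(h_e)=v(h_e)\geqslant v(h)-\frac{pe}{d}.
$$
The elements $h_e$ again form a basis of $R_\ell$. Summing and letting $\ell\to\infty$ gives $S(v)\leqslant S(v')+p\bar e/d$. Together with \eqref{equation:split-A}, this gives
$$
\beta_{B''}(v)\geqslant\beta_{B'}(v')+p\Big(1-\gamma-\frac{\rho\bar e}{d}\Big)\geqslant0.
$$
We conclude by Theorem~\ref{theorem:known}(2).
\end{proof}

\section{Properties of diagonal linear sections}
\label{section:diagonal}

The Pl\"ucker ring $R_Y$ is the ring of $\SL_2$-invariant polynomials in $2m$ vectors of $\C^2$, which we call \emph{rows}. It has dimension $4m-3$. Rows $2j-1$ and $2j$ form a $2\times2$ matrix with determinant $z_j$, which we call the $j$-th \emph{block}. The group $\mathcal{H}=\SL_2^m$ acts by row operations within the blocks, and fixes every $z_j$.

The polynomial ring of one block decomposes under $\SL_2\times\SL_2$ as
$$
\bigoplus_{k,e\geqslant0}\big(\mathrm{Sym}^k\C^2\otimes\mathrm{Sym}^k\C^2\big)\,z_j^e,
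$$
where the summand indexed by $(k,e)$ has degree $k+2e$. Taking invariants in the tensor product over all blocks, we get
\begin{equation}
\label{equation:free}
R_Y=R^\circ\otimes\C[z_1,\dots,z_m].
\end{equation}
Here the part of $R^\circ$ of type $\mathrm{Sym}^k\C^2$ under the $j$-th factor of $\mathcal{H}$ has degree $k$ in the $j$-th block.

In particular, $z_1,\dots,z_m$ is a regular sequence, and $V_\Lambda$ has Gorenstein coordinate ring $R_\Lambda=R^\circ\otimes\C[\Lambda]$. Put
$$
Z=\{z_1=\dots=z_m=0\}.
$$
The cone over $Z$ is the quotient by $\SL_2$ of a product of three-dimensional quadric cones. Hence it is normal with rational singularities, and so canonical. By inversion of adjunction, every $V_\Lambda$ is normal and klt. We have $-K_Z\sim mH$, so $Z$ has slope
$$
a_*=\frac{m}{3m-3}.
$$

\begin{lemma}
\label{lemma:binary}
Let $D$ be an effective $\Q$-divisor of degree $(2,\dots,2)$ on $(\P^1)^m$, invariant under $\SL_2\times\mathfrak{S}_m$. Then $((\P^1)^m,D)$ is log canonical away from the small diagonal.
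\end{lemma}

\begin{proof}
Suppose not. Then for some $t<1$, the non-klt locus $N$ of $tD$ contains an $\SL_2$-orbit of dimension at least two. Let $C$ be a component of $N$ of maximal dimension, and let $j$ be its codimension. Call a set $I$ of $j$ indices \emph{good} if $C$ dominates the product of the factors outside $I$. Good sets exist.

Let $I$ be good, and let $P\cong(\P^1)^j$ be a general fibre of that projection. Then $N\cap P$ is finite and nonempty, and it is the non-klt locus of $(P,tD|_P)$. Since $-(K_P+tD|_P)$ is ample, the Koll\'ar--Shokurov connectedness theorem shows that $N\cap P$ is a single point. This has three consequences:
\begin{itemize}
\item the coordinates indexed by $I$ coincide on $C$;
\item $C$ is invariant under every permutation which preserves $I$;
\item the common value of these coordinates is a symmetric rational function of the other coordinates.
\end{itemize}
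This function is nonconstant, as $C$ is $\SL_2$-invariant. So it depends on each of its variables. Therefore, exchanging any element of $I$ with any index outside $I$ gives another good set.

If $j\geqslant2$, it follows that all coordinates coincide on $C$, contrary to $\dim C\geqslant2$. If $j=1$, then every singleton is good. Then $C$ is a divisor of degree $(1,\dots,1)$, and it is $\mathfrak{S}_m$-invariant because $m\geqslant3$. Its equation is thus an $\SL_2$-invariant vector in $\mathrm{Sym}^m\C^2$ or in $\bigwedge^m\C^2$. There is no such nonzero vector.
\end{proof}

We will use the following construction twice. Blow up the origin in each factor of $(\C^2)^k$. The result is a sum of line bundles $\pi\colon\widetilde{U}\to(\P^1)^k$, in which the exceptional divisors $E_i$ are the coordinate hyperplanes. Let $\Delta$ be a $\Q$-divisor on $(\C^2)^k$ which is homogeneous of degree $2$ in each row, and let $D$ be the corresponding divisor on $(\P^1)^k$. The crepant pullback of $\Delta$ is $\sum E_i+\pi^*D$. The matrices of rank two form a $\mathrm{GL}_2$-torsor over $\Gr(2,k)$, and their preimage in $\widetilde{U}$ lies over the complement of the small diagonal. So, for $\SL_2$-invariant $\Delta$, we have:
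\begin{equation}
\label{equation:rows}
\begin{gathered}
\text{if $D$ is log canonical away from the small diagonal,}\\
\text{then $\Delta$ defines a log canonical divisor on $\Gr(2,k)$.}
\end{gathered}
\end{equation}

\begin{lemma}
\label{lemma:Z}
The variety $Z$ is K-semistable.
\end{lemma}

\begin{proof}
Let $v$ be a valuation invariant under $\mathrm{GL}_2^m\rtimes\mathfrak{S}_m$. At a general point of $Z$, row $2j$ is $\tau_j$ times row $2j-1$ for some scalar $\tau_j$. Thus the cone over $Z$ is birational to the product of $\mathbb{A}^m$ and the cone over $\Gr(2,m)$. The residue of the standard volume form of a block along $z_j=0$ is, up to sign, the product of $d\tau_j$ and the volume form of row $2j-1$. Hence, up to a constant,
$$
\omega_Z=d\tau_1\wedge\dots\wedge d\tau_m\wedge\omega_{\Gr(2,m)}.
$$

Let $v_0$ be the restriction of $v$ to $\Gr(2,m)$. Swapping the rows of the $j$-th block inverts $\tau_j$, so $v(\tau_j)=0$. Invariance under scaling the even rows then gives $v(\sum h_\alpha\tau^\alpha)=\min v_0(h_\alpha)$. Therefore $A_Z(v)=A_{\Gr(2,m)}(v_0)$. By Theorem~\ref{theorem:known}(2), it suffices to show that
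$$
m\,v_0(h)\leqslant\ell\,A_{\Gr(2,m)}(v_0)
$$
for every nonzero form $h$ of degree $\ell\geqslant1$ on $\Gr(2,m)$.

The valuation $v_0$ is invariant under scaling and permuting rows. So we may first replace $h$ by a component which is homogeneous in each row, and then by the product of its $\mathfrak{S}_m$-translates. Now $\frac{m}{\ell}\dv h$ is symmetric and has degree $2$ in each row. It is log canonical by Lemma~\ref{lemma:binary} and \eqref{equation:rows}, which gives the inequality.
\end{proof}

Let $W_k=\mathrm{Proj}\,R_Z[x_1,\dots,x_k]$. Put $q_j=p_{2j,2j+1}$ for $j=1,\dots,m$, with row indices taken modulo $2m$. Suppose that $\dim\Lambda=k$, and choose a linear isomorphism $\phi\colon\C^k\to\Lambda$. The equations
\begin{equation}
\label{equation:degeneration}
(z_1,\dots,z_m)=s\,\phi(x_1,\dots,x_k)
\end{equation}
define a flat family in $\mathrm{Proj}\,R_Y[x_1,\dots,x_k]$, with fibre $V_\Lambda$ for $s\neq0$ and fibre $W_k$ for $s=0$.

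\begin{corollary}
\label{corollary:models}
The following pairs are K-semistable, for rational $a$ and $b$:
\begin{enumerate}[\upshape(1)]
\item $\big(W_k,\ (1-a)\sum_i\dv x_i+(1-a/a_*)\sum_j\dv q_j\big)$ for $0<a\leqslant a_*$, which has slope $a$;
\item $\big(Y,\ b\sum_j\dv z_j\big)$ for $0\leqslant b\leqslant1-a_*$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $2m$ diagonals of $(\P^1)^{2m}$ on which two cyclically consecutive coordinates agree have simple normal crossings away from the small diagonal. By \eqref{equation:rows}, the pair $(Y,\sum\dv z_j+\sum\dv q_j)$ is log canonical. By adjunction, $(Z,\sum\dv q_j)$ is log canonical, and it has $\rho=0$. Lemma~\ref{lemma:Z} and Remark~\ref{remark:convex} show that $(Z,(1-a/a_*)\sum\dv q_j)$ is K-semistable of slope $a$. Now (1) follows from Theorem~\ref{theorem:known}(5).

For $b=1-a_*$, the pair in (2) degenerates by \eqref{equation:degeneration} to the pair in (1) with $k=m$ and $a=a_*$. So it is K-semistable by openness. The homogeneous variety $Y$ is K-polystable, and Remark~\ref{remark:convex} gives the remaining values of $b$.
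\end{proof}

\begin{lemma}
\label{lemma:restriction}
Let $J\subset\{1,\dots,m\}$ have more than $c$ elements, and let $\Lambda$ be defined by $c$ general linear equations in the variables $z_j$, $j\in J$. Let $a_*<a<1$ and $b>0$ be rational numbers with $2m-bm=a(4m-3)$. Let $B=\sum b_j\dv z_j$ be a boundary on $V_\Lambda$ such that
$$
b_j\leqslant b\ \text{ for all } j,\qquad b_j=b\ \text{ for } j\notin J,\qquad \sum_j(b-b_j)=c(1-a).
$$
Then for every nontrivial $\mathcal{H}$-invariant valuation $v$ on $V_\Lambda$, there is a nontrivial $\mathcal{H}$-invariant valuation $w$ on $Y$ such that $w(z_j)=v(z_j)$ for all $j$, and
\begin{equation}
\label{equation:restriction}
\beta_B(v)\geqslant\beta_{b\sum\dv z_j}(w)+\sum_{j\in J}(b-b_j)\big(v(z_j)-\mu\big),
\qquad\text{where } \mu=\min_{j\in J}v(z_j).
\end{equation}
In particular, $(V_\Lambda,B)$ is K-semistable.
\end{lemma}

\begin{proof}
The numerical conditions say that $(V_\Lambda,B)$ and $(Y,b\sum\dv z_j)$ both have slope $a$. They also give $b<1-a_*$.

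On $\Lambda$, any $|J|-c$ of the coordinates indexed by $J$ span the others. Hence the minimum $\mu$ is attained at least $c+1$ times. Choose $I\subset J$ with $|I|=c$ and $v(z_i)=\mu$ for $i\in I$. The equations of $\Lambda$ can be written as $h_i=z_i-l_i=0$ for $i\in I$, where each $l_i$ is a nonzero linear form in the variables $z_j$, $j\notin I$.

Let $T=\Gm^I$, with coordinates $t_i$, scale the blocks indexed by $I$. Let $\Phi\colon T\times\mathrm{Spec}\,R_\Lambda\to\mathrm{Spec}\,R_Y$ be the action map. Then $\Phi^*h_i=(t_i^2-1)z_i$. By adjunction and $T$-equivariance, $\Phi^*\omega_Y$ equals
$$
\Big(\prod_{i\in I}z_i\Big)\bigwedge_{i\in I}\dlog t_i\wedge\omega_{V_\Lambda}
$$
up to a character of $T$ and a nonzero constant. In particular, $\Phi$ is dominant and generically finite.

Extend $v$ by $v(\sum f_\alpha t^\alpha)=\min v(f_\alpha)$, and put $w=v\circ\Phi^*$. Then $w$ is nontrivial and $\mathcal{H}$-invariant, and $w(f)=v(f|_{V_\Lambda})$ for every $T$-eigenvector $f$. By \eqref{equation:A},
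$$
A_Y(w)=A_{V_\Lambda}(v)+c\mu.
$$

By \eqref{equation:free}, restriction identifies $R^\circ\otimes\C[z_j:j\notin I]$ with $R_\Lambda$. Choose a homogeneous basis of $R_\Lambda$ which is compatible with $v$ and consists of $\mathcal{H}$-isotypic vectors. The lifts of these vectors are $T$-eigenvectors. Their products with the monomials in $z_i$, $i\in I$, form a basis of $R_Y$. In degree $\ell\to\infty$, the average exponent of each $z_i$ is asymptotic to $\ell/(4m-3)$, and the average degree of the other factor to $\ell(4m-3-c)/(4m-3)$. Hence
$$
(4m-3)S(w)\geqslant(4m-3-c)S(v)+c\mu.
$$
It follows that
$$
\beta_B(v)\geqslant A_Y(w)-\sum_jb_jw(z_j)-(1-a)c\mu-a(4m-3)S(w),
$$
which is \eqref{equation:restriction}.

By Corollary~\ref{corollary:models}(2), we get $\beta_B(v)\geqslant0$. In particular $A_{V_\Lambda}(v)>v(B)$. Applying this to the divisors on an $\mathcal{H}$-equivariant log resolution shows that $(V_\Lambda,B)$ is klt. It is then K-semistable by Theorem~\ref{theorem:known}(2).
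\end{proof}

\section{Proof of the Technical Lemmas}
\label{section:technical}

\begin{proof}[Proof of Technical Lemma 1]
The slope of $V_\Lambda$ is $a=(2m-c)/(4m-3-c)$. Since $c<m$, we have $a_*<a<1$. We apply Lemma~\ref{lemma:restriction} with $J=\{1,\dots,m\}$, $B=0$ and $b=c(1-a)/m$.

Suppose that $\beta_0(v)=0$ for a nontrivial $\mathcal{H}$-invariant valuation $v$. By \eqref{equation:restriction}, the numbers $w(z_j)$ are all equal, and $\beta_{b\sum\dv z_j}(w)=0$. The last expression is affine in $b$ and non-negative on $[0,1-a_*]$, and it vanishes at an interior point. So it also vanishes at $b=0$. By Theorem~\ref{theorem:known}(3), $w$ is a multiple of $\wt_\lambda$ for a one-parameter subgroup $\lambda$ of $\SL_{2m}$.

The valuation $\wt_\lambda$ and the weighted flag of $\lambda$ in $\C^{2m}$ determine each other. So this flag is $\mathcal{H}$-invariant, and we may assume that $\lambda$ acts by a scalar on each block. Since the $w(z_j)$ are equal, $\lambda$ is trivial. This is a contradiction.

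Hence $V_\Lambda$ is K-polystable by Theorem~\ref{theorem:known}(2), and $\Aut^0(V_\Lambda)$ is reductive. A nontrivial central one-parameter subgroup would give a nontrivial $\mathcal{H}$-invariant valuation with $\beta_0=0$. So the group is semisimple.
\end{proof}

\begin{proof}[Proof of Technical Lemma 2]
Put $L^0=(d_1-1,\dots,d_{c'}-1)$ and $|L|=\sum L_i$. The slope of the pair is
$$
a=\frac{2m-c-|L|}{4m-3-c}.
$$
At $L=L^0$ the numerator equals $2m-\sum d_i$. So for $L$ close to $L^0$ we have
\begin{equation}
\label{equation:loads}
0<a<1\qquad\text{and}\qquad 0<L_i\leqslant d_i-a.
\end{equation}
By openness, it suffices to find one K-semistable pair of the required form, or one K-semistable degeneration of such a pair.

We use the following procedure. Let $y_1,\dots,y_k$ be linear forms, each with a positive rational \emph{length}, the total length being at least $|L|$. Starting from $0$, lay consecutive intervals $P_1,\dots,P_k$ of these lengths on the real line. Again starting from $0$, lay consecutive intervals $Q_1,\dots,Q_{c'}$ of lengths $L_1,\dots,L_{c'}$. Let $g_i$ be the sum of the $y_j^{d_i}$ over those $j$ for which $P_j\cap Q_i$ has positive length, and consider the boundary
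$$
B_{\mathrm{start}}=\sum_i\frac{L_i}{d_i}\dv g_i.
$$
Take the first $i$ for which $g_i$ has more than one term, and write $g_i=y_j^{d_i}+g$ with $j$ minimal. Replace the summand $\gamma\dv g_i$ of the boundary by
$$
\gamma_1\dv y_j^{d_i}+(\gamma-\gamma_1)\dv g,\qquad\text{where }\gamma_1=\frac{|P_j\cap Q_i|}{d_i}.
$$
Then rename $g$ as $g_i$ and repeat. At such a step, $\gamma d_i$ is the length of the part of $Q_i$ that lies in $P_j\cup\dots\cup P_k$, so $\gamma d_i\leqslant L_i$. Moreover, $P_j$ ends before $Q_i$ does, so $y_j$ occurs in no other polynomial that still has more than one term. The procedure ends with
$$
B_{\mathrm{end}}=\sum_j\big|P_j\cap[0,|L|]\big|\,\dv y_j.
$$
If $B_{\mathrm{end}}$ gives a K-semistable pair and Lemma~\ref{lemma:splitting} applies at each step, then $B_{\mathrm{start}}$ gives a K-semistable pair.

\medskip\noindent
\textbf{Case 1.} $a>a_*$.

Define $b$ by $2m-bm=a(4m-3)$. Then
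$$
bm=|L|+c(1-a)\qquad\text{and}\qquad 1-a-b=\frac{a}{a_*}-1>0.
$$
We run the procedure with the forms $z_1,\dots,z_m$, each of length $b$. Let $J$ be the set of indices $j$ with $P_j\not\subset[0,|L|]$. Then $|J|\geqslant c(1-a)/b>c$. Choose $\Lambda$ as in Lemma~\ref{lemma:restriction}. By that lemma, $(V_\Lambda,B_{\mathrm{end}})$ is K-semistable.

Consider a step which splits off $z_j^{d}$. Then $j\notin J$, so $z_j$ does not occur in the equations of $\Lambda$. Let $\Gm$ scale the $j$-th block, and let $\Gamma$ be generated by $\boldsymbol{\mu}_{2d}\subset\Gm$ and the $j$-th factor of $\mathcal{H}$. Decompose $R_\Lambda=R^\circ\otimes\C[\Lambda]$ by the exponent $e$ of $z_j$. On vectors of type $\mathrm{Sym}^k\C^2$ and exponent $e$, the weight of $\Gm$ is $k+2e$. So condition (a) of Lemma~\ref{lemma:splitting} holds. We have $\bar e=1/(4m-3-c)$, so that $\rho\bar e=a$. The required inequality follows from \eqref{equation:loads}.

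\medskip\noindent
\textbf{Case 2.} $a\leqslant a_*$.

Put $t=1-a/a_*$. Then $|L|=(m-c)(1-a)+mt$. We run the procedure on $W_{m-c}$ with the forms $x_1,\dots,x_{m-c}$, each of length $1-a$, followed (if $t>0$) by $q_1,\dots,q_m$, each of length $t$. The pair $(W_{m-c},B_{\mathrm{end}})$ is K-semistable by Corollary~\ref{corollary:models}(1).

To split off $x_j^d$, let $\Gm$ scale $x_j$, take $\Gamma=\boldsymbol{\mu}_d$, and let $e$ be the exponent of $x_j$. Again $\rho\bar e=a$, and \eqref{equation:loads} suffices.

To split off $q_j^d$, let $\Gm$ scale row $2j$ and fix all the $x_i$. This row occurs in none of the other forms $q_l$. Take $\Gamma=\boldsymbol{\mu}_d$, and let $e$ be the degree in that row. Automorphisms of $Z$ permute the $2m$ rows transitively, so the average of $e$ on $(R_Z)_\ell$ is $\ell/m$. Hence
$$
\bar e=\frac1m\cdot\frac{3m-3}{4m-3-c},\qquad\rho\bar e=\frac{a}{a_*}=1-t.
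$$
At such a step $\gamma d_i\leqslant\min\{L_i,mt\}$, so we need
$$
\min\{L_i,mt\}\leqslant d_i-1+t.
$$
If $1-a/a_*$ is positive at $L^0$, then $L_i\leqslant d_i-1+t$ for $L$ close to $L^0$. Otherwise, $mt\leqslant1\leqslant d_i-1$ for $L$ close to $L^0$.

Thus $(W_{m-c},B_{\mathrm{start}})$ is K-semistable. The polynomials $g_i$ define divisors on the whole family \eqref{equation:degeneration} near $s=0$, so this pair is a degeneration of a pair of the required form.
\end{proof}

\section{Proof of Main Theorem}
\label{section:proof}

We need one more observation in order to exclude automorphisms.

\begin{lemma}
\label{lemma:weights}
Let $V=\mathrm{Proj}\,R$, where $R$ is a graded domain generated in degree one. Let $G$ be a general member of a basepoint-free subspace of $R_d$, with $d\geqslant3$. Let $\lambda$ be any one-parameter group of graded automorphisms of $R$, whose extreme weights on $R_1$ satisfy $w_{\min}<w_{\max}$. Then $G$ has a nonzero component of weight at most $(d-1)w_{\min}+w_{\max}$, and $G$ is not an eigenvector of $\lambda$.
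\end{lemma}

\begin{proof}
Applying Bertini's theorem to a stratification of $V$ by smooth subvarieties, we see that $G\notin\mathfrak{m}_P^2$ for every $P\in V$. This property does not involve $\lambda$. Choose coordinates which are eigenvectors of $\lambda$. A suitable limit $P$ of a general $\lambda$-orbit is a point of $V$ at which all coordinates of weight greater than $w_{\min}$ vanish. A monomial of degree $d$ and weight greater than $(d-1)w_{\min}+w_{\max}$ has at least two such factors, so it lies in $\mathfrak{m}_P^2$. This proves the first claim.

Applying it to $\lambda^{-1}$ gives a nonzero component of weight at least $(d-1)w_{\max}+w_{\min}$. Since $d\geqslant3$, these two components are different.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $c'=0$, the result follows from Technical Lemma 1 and openness. So let $c'\geqslant1$. Choose $\Lambda$ and $G_1,\dots,G_{c'}$ general, and put $B_L=\sum\frac{L_i}{d_i}\dv G_i$. We apply Technical Lemma~2 to the vertices of a small rational cube centred at $L^0$. By Remark~\ref{remark:convex}, the pair $(V_\Lambda,B_L)$ is K-semistable for every rational $L$ in this cube.

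\medskip\noindent
\textbf{Step 1.} A degeneration of $X$.

Let $h_1,\dots,h_c$ be the equations of $\Lambda$. In $\mathrm{Proj}\,R_Y[x_1,\dots,x_{c'}]$, define $X_s$ by
$$
h_i=sx_i\ \text{ and }\ x_i^{d_i}=G_i\quad\text{for } i\leqslant c',\qquad h_i=0\quad\text{for } i>c'.
$$
Near $s=0$ this is a flat family of Gorenstein schemes. For $s\neq0$, eliminating the $x_i$ shows that $X_s$ is a complete intersection in $Y$ of multidegree $(d_1,\dots,d_c)$.

The fibre $X_0$ is an abelian cover of $V_\Lambda$. It is normal, because the divisors $\dv G_i$ are reduced and have no common components. It is crepant over $(V_\Lambda,B_{L^0})$, since $B_{L^0}=\sum(1-1/d_i)\dv G_i$. By Theorem~\ref{theorem:known}(5), $X_0$ is K-semistable. By openness, so is a general $X$.

From now on let $d_1\geqslant3$. It remains to show that $X_0$ is K-stable.

\medskip\noindent
\textbf{Step 2.} The form $G_1$ is stable.

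Let $\mathcal{G}$ be the simply connected cover of the semisimple group $\Aut^0(V_\Lambda)$. It acts on $R_\Lambda$. By Lemma~\ref{lemma:weights}, the stabiliser of $G_1$ contains no $\Gm$.

Suppose that it contains a $\Ga$. By the Jacobson--Morozov theorem, this subgroup comes from a homomorphism $\SL_2\to\mathcal{G}$, for which $G_1$ is a sum of highest weight vectors. So all weights of the diagonal torus on $G_1$ are non-negative. But $w_{\min}=-w_{\max}<0$ for this torus, so Lemma~\ref{lemma:weights} gives a weight at most $-(d_1-2)w_{\max}<0$. This is a contradiction.

Hence the stabiliser of a general $G_1$ is finite. By Popov's theorem \cite{Popov}, a linear representation of a semisimple group with finite general stabiliser has closed general orbits. Therefore $G_1$ has a component of negative weight for every nontrivial one-parameter subgroup $\lambda$ of $\mathcal{G}$. The weights of $\lambda$ on each $(R_\Lambda)_\ell$ sum to zero, so $S(\wt_\lambda)=-w_{\min}$. We conclude that
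\begin{equation}
\label{equation:stable}
\wt_\lambda(G_1)<d_1S(\wt_\lambda).
\end{equation}

\medskip\noindent
\textbf{Step 3.} $X_0$ is K-polystable.

Suppose that $\beta_{B_{L^0}}(v)=0$ for a nontrivial valuation $v$ on $V_\Lambda$. The affine function
$$
L\longmapsto\beta_{B_L}(v)=\beta_0(v)+\sum_iL_i\Big(S(v)-\frac{v(G_i)}{d_i}\Big)
$$
is non-negative near $L^0$ and vanishes there, so it is identically zero. Thus $\beta_0(v)=0$ and $v(G_1)=d_1S(v)$. By Technical Lemma~1 and Theorem~\ref{theorem:known}(3), $v$ is a multiple of some $\wt_\lambda$. This contradicts \eqref{equation:stable}. So $(V_\Lambda,B_{L^0})$ is K-stable, and $X_0$ is K-polystable by Theorem~\ref{theorem:known}(5).

\medskip\noindent
\textbf{Step 4.} $\Aut(X_0)$ is finite.

Suppose that the reductive group $\Aut^0(X_0)$ is nontrivial. Let $\sigma$ be the automorphism which multiplies $x_1$ by a primitive $d_1$-th root of unity $\zeta$. Since $\sigma$ has finite order, it normalises a maximal torus of $\Aut^0(X_0)$ by \cite[Theorem 7.5]{Steinberg}. Let $T$ be the preimage of this torus in the group of graded automorphisms of the coordinate ring $R$ of $X_0$.

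Then $\sigma$ permutes the weight spaces of $T$ in $R_1$. On the sum of the spaces in a cycle of length $l$, the set of eigenvalues of $\sigma$ is invariant under multiplication by $l$-th roots of unity. But the only eigenvalues of $\sigma$ on $R_1$ are $1$ and $\zeta\neq-1$. So every cycle has length one, and $\sigma$ commutes with $T$.

It follows that $T$ preserves the line $\C x_1$ and the subring $R^\sigma$, which is generated in degree one. It acts nontrivially on the finite quotient $\mathrm{Proj}\,R^\sigma$ of $X_0$, and $G_1=x_1^{d_1}$ is an eigenvector. The ring $R^\sigma$ does not depend on $G_1$, which is a general member of its basepoint-free subspace $(R_\Lambda)_{d_1}$. This contradicts Lemma~\ref{lemma:weights}.

Thus $X_0$ is K-polystable with finite automorphism group, and hence K-stable. By openness, a general $X$ is K-stable.
\end{proof}

\end{document}
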